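\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\E}{\mathsf{E}}
\DeclareMathOperator{\Prob}{\mathsf{P}}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Cle}{\mathcal{C}_{\mathrm{LE}}}
\newcommand{\Xv}{\mathbf{X}}
\newcommand{\Yv}{\mathbf{Y}}
\newcommand{\Zv}{\mathbf{Z}}
\newcommand{\Vv}{\mathbf{V}}
\newcommand{\Av}{\mathbf{A}}
\newcommand{\Tv}{\mathbf{T}}
\newcommand{\Wv}{\mathbf{W}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The Optimal Gap of the Layered Erasure Approximation\\
for the Fading Interference Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
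The real two-user Gaussian interference channel is considered under fast fading that is known only to the receivers. It is shown that the worst-case gap between its capacity region and that of its layered erasure model is $\Theta(\log\log\SNR)$. The lower bound is attained with mutually independent links: multiplying one direct gain by a random factor arbitrarily close to one can cost $\Omega(\log\log\SNR)$ bits. Consequently, no approximation based on quantized link strengths achieves a constant gap, and none improves on the order of the gap of the layered erasure model.
\end{abstract}

\section{Introduction}

The interference channel, in which two sender--receiver pairs share one medium, is the smallest model of competition in a wireless network. Its capacity region is unknown even under Gaussian noise, and much of what is understood about it comes from approximation. For fixed gains, Etkin, Tse, and Wang~\cite{ETW} showed that the Han--Kobayashi scheme~\cite{HK} is within one bit of capacity. Bresler and Tse~\cite{BT} showed that the capacity region is within a constant of that of the linear deterministic model~\cite{ADT}, which records only the number of signal levels carried by each link.

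When the gains fade and the senders cannot track them, the numbers of levels become random, and the deterministic model turns into the \emph{layered erasure model} of Tse and Yates~\cite{TY}. This model has led to two constant-gap results that hold for every distribution of the link strengths.
\begin{itemize}
\item The capacity region of the two-receiver fading broadcast channel is known to within 6 bits per user~\cite{TY}.
\item The capacity region of the one-sided fading interference channel is known to within 12.772 bits per user~\cite{ZG}.
\end{itemize}
The channel with interference in both directions has resisted this approach. The basic question is whether its capacity region is also determined, up to a constant, by the statistics of the link levels.

Earlier work on this question follows two lines. Special cases of the erasure model were solved by Aggarwal, Sankar, Calderbank, and Poor~\cite{ASCP}, by Vahid, Maddah-Ali, Avestimehr, and Zhu~\cite{VMAZ}, and by Zhu~\cite{Zhu}. For the Gaussian channel, Farsani~\cite{Far} obtained a one-bit gap when each sender knows the strength of its cross link. The closest result to our question is due to Sebastian, Karakus, and Diggavi~\cite{SKD}. Their gap is one bit plus the logarithmic Jensen gap of the fading, which is small for Rayleigh fading but unbounded over all distributions.

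This paper answers the question in the negative for real channels and determines the order of the unavoidable loss. The results are as follows.
\begin{itemize}
\item There are channels with independent links that lose $\Omega(\log\log\SNR)$ bits when one direct gain is increased by a vanishingly small random amount. The layered erasure model does not register this change (Theorem~\ref{thm:lower}).
\item The layered erasure model is never off by more than $O(\log\log\SNR)$ bits (Theorem~\ref{thm:upper}), so the lower bound has the right order.
\item The lower bound applies to every approximation that is stable under small changes of the gains, including bounds of the Etkin--Tse--Wang type (Corollary~\ref{cor:stable}).
\end{itemize}
Sensitivity to the exact gains is familiar for three or more users, where it comes from interference alignment~\cite{EO}. Here two users suffice, and the cause is different. The fading forces the two inputs to occupy alternating groups of binary digits. Their sum fills the signal space when the gains are exactly matched, but not for typical nearby gains. The latter fact is a quantitative entropy analog of the Besicovitch projection theorem; see~\cite{Tao,NPV} for quantitative versions for sets.

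Section~\ref{sec:setup} defines the two models and states the results. Section~\ref{sec:lower} reduces Theorem~\ref{thm:lower} to an inequality for projections, which is proved in Section~\ref{sec:proj}. Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}. Two routine estimates are left to the Appendix.

We use the following conventions. Logarithms are to base 2, $x^+=\max(x,0)$, and $\log^+x=(\log x)^+$. The constants in $O(\cdot)$ and $\Omega(\cdot)$ are universal. We write $[x]_k=\lfloor 2^kx\rfloor$, which for $x\in[0,1)$ is the integer formed by the first $k$ binary digits of $x$. Boldface letters denote length-$n$ sequences, on which operations act symbol by symbol.

\section{Problem Setup and Main Results}\label{sec:setup}

The outputs of the fading Gaussian interference channel are
\[
Y_i=G_{i1}X_1+G_{i2}X_2+Z_i,\qquad i=1,2,
\]
where all quantities are real, $Z_i\sim\mathrm N(0,1)$, and each input has average power at most one. The gains are i.i.d.\ over time and independent of the inputs and the noise. Receiver $i$ knows $(G_{i1},G_{i2})$ and wishes to recover the message of sender $i$. The senders know only the distribution of the gains. Let $\Cc$ be the capacity region, defined as usual~\cite{EK}, and let
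\[
\SNR=\max_i\E(G_{i1}^2+G_{i2}^2)<\infty .
\]

The \emph{level} of a link is $N_{ij}=\lfloor\log^+|G_{ij}|\rfloor$. The associated layered erasure model has inputs in $[0,1)$ and outputs
\[
Y_i=[X_1]_{N_{i1}}\oplus[X_2]_{N_{i2}},
\]
where $\oplus$ is bitwise addition modulo 2 and receiver $i$ knows its two levels. Its capacity region is denoted by $\Cle$.

The \emph{gap} $\Delta(\mathcal A,\mathcal B)$ between two rate regions is the infimum of all $\delta\ge0$ such that, whenever $(R_1,R_2)$ lies in one region, $((R_1-\delta)^+,(R_2-\delta)^+)$ lies in the other. It satisfies the triangle inequality.

We rely on two standard coding theorems, valid in both models. From now on, all entropies and mutual informations are conditioned on the gains.

\begin{proposition}[Multiletter expression~\cite{Ahl}]\label{prop:multi}
The capacity region is convex. It is the closure of the set of pairs with $R_i\le I(\Xv_i;\Yv_i)/n$, $i=1,2$, for some $n$ and some independent admissible inputs $\Xv_1,\Xv_2$.
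\end{proposition}

\begin{proposition}[{Han--Kobayashi bound, one split message~\cite{HK}, \cite[Sec.~6.5]{EK}}]\label{prop:hk}
Let $X_1,X_2$ be admissible inputs with $(V,X_1)$ independent of $X_2$. The pair $(R_c+R_p,R_2)$ is achievable if $R_c,R_p,R_2\ge0$ and
\[
R_p<I(X_1;Y_1|V),\quad R_c+R_p<I(X_1;Y_1),\quad
R_2<I(X_2;Y_2|V),\quad R_c+R_2<I(V,X_2;Y_2).
\]
\end{proposition}

The noise can be removed at a constant cost. For inputs in $[0,1)$, put $\hat Y_i=\lfloor G_{i1}X_1+G_{i2}X_2\rfloor$ in the Gaussian model and $\hat Y_i=Y_i$ in the layered erasure model. Define
\[
r_1=\frac1n\bigl[H(\hat\Yv_1)-H([\Xv_2]_{N_{12}})\bigr],\qquad
r_2=\frac1n\bigl[H(\hat\Yv_2)-H([\Xv_1]_{N_{21}})\bigr].
\]

\begin{lemma}\label{lem:noise}
For independent admissible inputs, $I(\Xv_i;\Yv_i)/n=r_i+O(1)$ in both models, where $r_i$ is evaluated at the fractional parts of the inputs.
\end{lemma}

The proof is in the Appendix. Our main result is the following lower bound.

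\begin{theorem}\label{thm:lower}
There are universal constants $\kappa>0$ and $S_0$ with the following property. For every $S\ge S_0$ there is a channel with constant direct gains and independent cross gains, with capacity region $\Cc_0$, such that the following holds whenever $(\log S)^{-\kappa}\le\epsilon<1$. Multiply $G_{11}$ by an independent fading factor $\theta$, uniform on $[1,1+\epsilon]$, and let $\Cc_\epsilon$ be the resulting capacity region. Then both channels have $\SNR\le S$ and the same layered erasure model, and
\[
\Delta(\Cc_\epsilon,\Cle)\ge\kappa\log\log S,\qquad
\Delta(\Cc_\epsilon,\Cc_0)\ge\kappa\log\log S .
\]
\end{theorem}

A short comparison argument shows that this order cannot be exceeded.

\begin{theorem}\label{thm:upper}
For every fading distribution,
\[
\Delta(\Cc,\Cle)\le 2\log\bigl(1+\log(1+\SNR)\bigr)+O(1).
\]
\end{theorem}

The two theorems and the triangle inequality give the following consequences.

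\begin{corollary}
As $S\to\infty$, the supremum of $\Delta(\Cc,\Cle)$ over all fading distributions with $\SNR\le S$ is $\Theta(\log\log S)$. The same is true over distributions with mutually independent links.
\end{corollary}

\begin{corollary}\label{cor:stable}
Fix $\epsilon\in(0,1)$. Suppose that a region $\mathcal R$ is assigned to each fading distribution, and that $\mathcal R$ moves by a gap of at most $\Delta_0$ when $G_{11}$ is multiplied by an independent factor in $[1,1+\epsilon]$. Then for all large $S$, some channel with independent links and $\SNR\le S$ has
\[
\Delta(\Cc,\mathcal R)\ge(\kappa\log\log S-\Delta_0)/2 .
\]
The same bound holds with $\Delta_0=0$ if $\mathcal R$ depends only on the distribution of the levels.
\end{corollary}

\begin{remark}
Corollary~\ref{cor:stable} covers the inner and outer bounds of~\cite{ETW,SKD}. Each of their constraints is a sum of a few expected logarithms that change by $O(1)$ when a gain changes by a factor of at most two.
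\end{remark}

\begin{remark}
Theorem~\ref{thm:lower} is proved for real channels and for the weighted sum $2R_1+R_2$. We do not treat complex channels with uniform phases, the setting of~\cite{ZG}. The theorem also leaves open whether an expression that is sensitive to the exact gains, such as the Han--Kobayashi region over all input distributions, has a constant gap.
\end{remark}

\section{Lower Bound on the Gap}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}, assuming Proposition~\ref{prop:proj} below.

\subsection{The Channel}

Let $w$ be a large integer and put
\[
K=2^w,\qquad J=2K^{100}+1,\qquad q=Jw,\qquad d_j=jw .
\]
For $0\le j<J$, \emph{window} $j$ consists of the digit positions $d_j+1,\dots,d_{j+1}$. Define
\[
(a_j,b_j)=\begin{cases}(d_j,d_{j+1}),& j\text{ even},\\ (d_{j+1},d_j),& j\text{ odd}.\end{cases}
\]
Then $\min(a_j,b_j)=d_j$, and $q-b_j$ is a nonnegative multiple of $2w$. We write $\E_j$ for the average over $0\le j<J$.

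The gains are $G_{11}=\theta2^q$, $G_{22}=2^{2q}$, $G_{12}=2^{N_{12}}$, and $G_{21}=2^{N_{21}}$. The cross levels are independent, with
\[
N_{12}=\begin{cases}q&\text{w.p. }1/2,\\ b_j&\text{w.p. }1/8,\\ 0&\text{w.p. }3/8,\end{cases}
\qquad
N_{21}=\begin{cases}q&\text{w.p. }3/8,\\ q-b_j&\text{w.p. }1/8,\\ a_j&\text{w.p. }1/4,\\ 0&\text{w.p. }1/4,\end{cases}
\]
where $j$ is drawn uniformly for each link. The original channel has $\theta=1$. The perturbed channel has $\theta$ uniform on $[1,1+\epsilon]$, where $100/K\le\epsilon<1$. Both have $N_{11}=q$ and $\SNR\le2^{4q+1}$. We compare their weighted sum rates with
\[
\Sigma=\frac52\,q+\frac18\E_jb_j-\frac14\E_jd_j .
\]

\subsection{Achievability with Matched Gains}\label{sec:ach}

We show that $\Cc_0$ and $\Cle$ each contain a pair with $2R_1+R_2\ge\Sigma-O(1)$. For $k\le q$, let $f_1(k)$ be the number of positions up to $k$ that lie in even windows, and let $f_2(k)=k-f_1(k)$.

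Let $X_1$ have fair independent digits in positions $1,\dots,q$, and let $V$ consist of its digits in the odd windows. Let $X_2$ have fair independent digits in the odd windows and in positions $q+1,\dots,2q$. All other digits are zero.

If $N_{12}\ne0$, the two inputs reach receiver 1 with a relative shift that is a multiple of $2w$. Once $V$ is removed, their random digits therefore occupy disjoint positions. In both models,
\[
H(\hat Y_1|V)=f_1(q)+\E f_2(N_{12}),\qquad
H(\hat Y_1)\ge H(\hat Y_1|X_2)=q,\qquad
H(\hat Y_2|V)\ge H(\hat Y_2|X_1)=f_2(q)+q .
\]
Lemma~\ref{lem:noise} with $n=1$, applied with and without conditioning on $V$, gives the following up to $O(1)$:
\[
I(X_1;Y_1|V)\ge f_1(q),\qquad I(X_1;Y_1)\ge q-\E f_2(N_{12}),\qquad
I(X_2;Y_2|V)\ge f_2(q)+q-\E f_1(N_{21}).
\]
Since $I(V,X_2;Y_2)\ge I(X_2;Y_2|V)$, Proposition~\ref{prop:hk} allows
\[
R_p=f_1(q)-O(1),\qquad R_c=f_2(q)-\E f_2(N_{12}),\qquad
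R_2=q-\E f_1(N_{21})+\E f_2(N_{12})-O(1).
\]
Thus $2R_1+R_2=3q-\E f_2(N_{12})-\E f_1(N_{21})-O(1)$. This equals $\Sigma-O(1)$ by the identities
\[
f_1(q-b_j)=f_1(q)-b_j+f_2(b_j),\qquad f_1(a_j)+f_2(b_j)=d_j .
\]

\subsection{Converse with Perturbed Gains}

Fix independent $\Xv_1,\Xv_2\in[0,1)^n$ for the perturbed channel and let $\gamma=\Sigma-(2r_1+r_2)$. We extract a single pair of symbols whose projection is nearly uniform although its coordinates have small entropy. As in~\cite{TT}, the auxiliary variable is built from a statistically equivalent copy of the interference.

Each $r_i$ depends only on the gains at receiver $i$, so we may couple the two receivers freely. At each time, draw $\theta$, a uniform index $j$, and one of four types, all independently. Define the levels and the variables $T$, $A$, and $W=(W_1,W_2)$ by the following table, where a dash denotes a constant.
\begin{center}
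\begin{tabular}{ccccccc}
type & prob. & $N_{12}$ & $N_{21}$ & $T$ & $A$ & $W$\\ \hline
1 & $1/4$ & $q$ & $a_j$ & $[\theta X_1+X_2]_q$ & -- & $([X_1]_{a_j},[X_2]_{b_j})$\\
2 & $1/4$ & $q$ & $0$ & $[\theta X_1+X_2]_q$ & -- & --\\
3 & $1/8$ & $b_j$ & $q-b_j$ & -- & $[X_1]_{q-b_j}$ & --\\
4 & $3/8$ & $0$ & $q$ & -- & $[X_1]_q$ & --
\end{tabular}
\end{center}
Entropies of sequences are conditioned on all of these draws. The sequence $[\Xv_1]_{N_{21}}$ is equivalent to $(\Av,\Wv_1)$. Counting the values that each output symbol can take gives
\begin{align}
H(\hat\Yv_1)&\le nq+O(n),\label{eq:y1a}\\
H(\hat\Yv_1)&\le H(\Tv,\Av)+\tfrac n8\E_jb_j+O(n),\label{eq:y1b}\\
H(\hat\Yv_2)&\le H([\Xv_2]_q)+nq+O(n).\label{eq:y2}
\end{align}
We also have
\begin{equation}\label{eq:submod}
2H([\Xv_2]_{N_{12}})\ge H([\Xv_2]_q)+H(\Wv_2).
\end{equation}
To see this, toss a fair coin at each time to give $[X_2]_q$ to one of two observers and $W_2$ to the other. The level seen by each observer has the distribution of $N_{12}$. The union of their digits is $[\Xv_2]_q$ and the intersection is $\Wv_2$, so \eqref{eq:submod} follows from the submodularity of entropy.

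By independence of the inputs, $H(\Wv|\Av)=H(\Wv_1|\Av)+H(\Wv_2)$. Using each of \eqref{eq:y1a}--\eqref{eq:submod} once,
\[
n(2r_1+r_2)\le n\bigl(2q+\tfrac18\E_jb_j\bigr)+H(\Tv|\Av)-H(\Wv|\Av)+O(n),
\]
or equivalently,
\begin{equation}\label{eq:gamma}
\frac1n\bigl[H(\Wv|\Av)-H(\Tv|\Av)\bigr]\le\gamma-\frac q2+\frac14\E_jd_j+O(1).
\end{equation}

Now choose a time $t$ uniformly at random and let $(X_1,X_2)$ be the inputs at that time. Let $U$ consist of $t$ and of the draws and the values of $A$ and $W$ at all other times. The draws at time $t$ are independent of $(U,X_1,X_2)$, and $X_1,X_2$ are conditionally independent given $U$. The chain rule gives
\begin{equation}\label{eq:W}
\frac1nH(\Wv|\Av)\ge\frac14\E_j\bigl\{H([X_1]_{a_j}|U)+H([X_2]_{b_j}|U)\bigr\}.
\end{equation}
At a time of type 1, $W$ leaves only $O(2^{q-d_j})$ possible values of $T$. Bounding $H(\Tv|\Av)$ by $H(\Wv|\Av)+H(\Tv|\Wv,\Av)$, we get
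\begin{equation}\label{eq:T}
\frac1nH(\Tv|\Av)\le\frac1nH(\Wv|\Av)+\frac14(q-\E_jd_j)+\frac14H([\theta X_1+X_2]_q|U,\theta)+O(1).
\end{equation}
Combine \eqref{eq:gamma} first with \eqref{eq:T}, and then with \eqref{eq:W} and the bound $H(\Tv|\Av)\le nq/2+O(n)$. With $c=4\gamma+O(1)$, this yields
\begin{align}
H([\theta X_1+X_2]_q|U,\theta)&\ge q-c,\label{eq:H1}\\
\E_j\bigl\{H([X_1]_{a_j}|U)+H([X_2]_{b_j}|U)-d_j\bigr\}&\le c.\label{eq:H2}
\end{align}
For $\theta=1$, interleaved digits satisfy both inequalities with $c=0$. For random $\theta$ the situation is different.

\begin{proposition}\label{prop:proj}
There is a universal constant $\kappa_0>0$ such that the following holds for all sufficiently large $w$ and all $\epsilon\in[100/K,1)$. If $(X_1,X_2)\in[0,1)^2$ and $\theta$ is uniform on $[1,1+\epsilon]$ and independent of $(U,X_1,X_2)$, then \eqref{eq:H1} and \eqref{eq:H2} imply $c>\kappa_0w$.
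\end{proposition}

By Proposition~\ref{prop:multi} and Lemma~\ref{lem:noise}, every pair in $\Cc_\epsilon$ therefore satisfies
\[
2R_1+R_2\le\Sigma-\kappa_0w/4+O(1).
\]
Together with Section~\ref{sec:ach}, this shows that both gaps in Theorem~\ref{thm:lower} are at least $\kappa_0w/12-O(1)$. Given $S$, take the largest $w$ with $2^{4q+1}\le S$. For large $S$ we have $w\ge(\log\log S)/101$, and hence $100/K\le(\log S)^{-1/200}$. Theorem~\ref{thm:lower} follows for a small enough $\kappa$.

\section{Entropy of Projections (Proof of Proposition~\ref{prop:proj})}\label{sec:proj}

Suppose that \eqref{eq:H1} and \eqref{eq:H2} hold with $c=\kappa_0w\ge1$. We reach a contradiction when $\kappa_0$ is small and $w$ is large.

The proof estimates the Cauchy potential of the law of $X=(X_1,X_2)$ in two ways. Nearly uniform projections make the potential small, while the alternation between the two coordinates makes it fluctuate. Projections were related to the Cauchy transform under an $L^2$ hypothesis by Chang and Tolsa~\cite{CT}. The fluctuation estimate uses Melnikov's curvature identity~\cite{Mel} and a martingale of the kind used for Cantor sets in~\cite{MTV}.

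\subsection{Trimming the Distribution}

Round $X$ down to the grid $2^{-q}\mathbb Z^2$, translate it modulo 1 by an independent uniform grid vector, and include that vector in $U$. Given the vector, the old and new quantized variables determine each other up to $O(1)$ possibilities. Hence \eqref{eq:H1} and \eqref{eq:H2} still hold with $O(c)$ in place of $c$, and $X$ is now unconditionally uniform on the grid. Let $\mu$ be the conditional pmf of $X$ given $U$.

Let $\xi$ be independent and uniform on $[0,2^{-q})$, and put $\tilde Y=\theta X_1+X_2+\xi\in[0,4)$.

\begin{lemma}\label{lem:gibbs}
If $g\ge0$ is a function, possibly depending on $(U,\theta)$, with $\int_0^4g=O(1)$, then $\E\log(1+g(\tilde Y))=O(c)$.
\end{lemma}

\begin{IEEEproof}
The variable $\tilde Y$ determines $[\theta X_1+X_2]_q$ up to two values. Hence, by \eqref{eq:H1},
\[
h(\tilde Y|U,\theta)=I(X;\tilde Y|U,\theta)-q\ge-O(c).
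\]
Now use the nonnegativity of the relative entropy between the conditional law of $\tilde Y$ and the density on $[0,4)$ proportional to $1+g$.
\end{IEEEproof}

Let $Q_k(x)$ be the dyadic square of \emph{depth} $k$, that is, of side $2^{-k}$, containing $x$. If $X$ lies in a square $Q$ of depth $k\le q$, then $\tilde Y$ lies in an interval $I_Q$ of length $4\cdot2^{-k}$ determined by $Q$ and $\theta$.

Call $Q$ \emph{heavy} if $\mu(Q)>K^{1/4}2^{-k}$. The sides of the maximal heavy squares sum to at most $K^{-1/4}$. Apply Lemma~\ref{lem:gibbs} with $g$ equal to $K^{1/4}$ on the union of their intervals and zero elsewhere. It shows that $X$ lies in a heavy square with probability $O(c/w)=O(\kappa_0)$.

Group the first $K^{100}$ windows into $m=K^{80}$ \emph{stages} of $K^{20}$ windows each. Stage $l$ runs from depth $k_l$ to depth $k_{l+1}$, where $k_l=lK^{20}w$. Call $x$ \emph{marginal} if, for some $0\le l\le m$, it is within $K^{-100}2^{-k_l}$ of the boundary of $Q_{k_l}(x)$. Since $k_m<q/2$, this distance is at least $2\cdot2^{-q}$. Since $X$ is uniform on the grid, it is marginal with probability $O(K^{-20})$.

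A point is \emph{retained} if it is not marginal and lies in no heavy square. Let $\nu$ be the restriction of $\mu$ to the retained points. Then
\begin{equation}\label{eq:growth}
\nu(Q)\le K^{1/4}2^{-k}\quad\text{for every square $Q$ of depth }k\le q .
\end{equation}
We write $\E_\nu f=\E[f\one\{X\text{ is retained}\}]$ and $\Prob_\nu(B)=\E_\nu\one_B$. The total mass of $\Prob_\nu$ is at least $1-O(\kappa_0)-O(K^{-20})$.

\subsection{Most Squares Are Far from Lines}

Call a square $Q$ of depth $d_j$ \emph{thin} if some strip of width $2^{-d_{j+2}}$ contains all but at most $K^{-1}2^{-d_j}$ of its $\nu$-mass. Otherwise call it \emph{thick}.

\begin{lemma}\label{lem:thick}
The average of $\Prob_\nu\{Q_{d_j}(X)\text{ is thick}\}$ over $0\le j<K^{100}$ is at least $0.9$.
\end{lemma}

\begin{IEEEproof}
Say that coordinate 2 is \emph{idle} in even windows and coordinate 1 is idle in odd windows. With $i$ the idle coordinate of window $j$, define
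\[
\iota_j=-\log\mu(Q_{d_j}(X))-d_j,\qquad
D_j=-\log\mu\bigl([X_i]_{d_{j+1}}\,\big|\,[X_i]_{d_j}\bigr)\ge0 .
\]
By subadditivity of entropy and \eqref{eq:H2}, $\E_j\E(\iota_j+D_j)\le O(c)$. Apply Lemma~\ref{lem:gibbs} with $g=\sum_Q2^{d_j}\mu(Q)\one_{I_Q}$, summed over the squares of depth $d_j$. This gives $\E(-\iota_j)^+=O(c)$, and therefore $\E_j\E(\iota_j^++D_j)=O(c)$.

Call a point \emph{$j$-regular} if $\iota_j\le w/4$ and $D_j\le w/4$ there. By Markov's inequality, $X$ is both $j$-regular and $(j+1)$-regular except with probability $O(\kappa_0)$, on average over $j<K^{100}$. It remains to show that, for each $U$ and $j$, the doubly regular points in thin squares of depth $d_j$ have $\nu$-mass $O(K^{-1/4})$.

At most $K^{1/4}2^{d_j}$ squares of depth $d_j$ contain a $j$-regular point. Fix a strip for each thin one. The mass of these squares outside their strips is at most $K^{-3/4}$.

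For a point inside its strip, let $i=1$ if the slope of the strip is at most one in absolute value, and let $i=2$ otherwise. Coordinate $i$ is idle in one window $h\in\{j,j+1\}$. For each of the two values of $h$, we count as follows.
\begin{itemize}
\item By $h$-regularity, there are at most $K^{1/4}2^{d_h}$ choices for $Q_{d_h}(x)$, and this square determines the strip.
\item Again by $h$-regularity, there are then at most $K^{1/4}$ choices for $[x_i]_{d_{h+1}}$.
\item The strip has width at most $2^{-d_{h+1}}$, so there are then $O(1)$ choices for $Q_{d_{h+1}}(x)$.
\end{itemize}
By \eqref{eq:growth}, each of the resulting squares has $\nu$-mass at most $K^{-3/4}2^{-d_h}$. Their total mass is $O(K^{-1/4})$.
\end{IEEEproof}

\subsection{The Cauchy Potential Is Usually Small}

Let $\zeta$ be the complex number with real part $1+\epsilon/2$ and imaginary part $\epsilon/100\ge1/K$. For $u\in\mathbb R^2$, put $z(u)=\zeta u_1+u_2$. This linear map multiplies areas by at least $1/K$ and satisfies
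\begin{equation}\label{eq:z}
|u|/(4K)\le|z(u)|\le3|u| .
\end{equation}
For $0\le l\le m$, define
\[
\Phi_l(p)=\sum_{x'\notin Q_{k_l}(p)}\frac{\nu(x')}{z(p-x')} ,
\]
and let $M_l(x)$ be the $\nu$-weighted average of $\Phi_l$ over $Q_{k_l}(x)$. Since $z$ is odd, the interactions inside a square cancel in pairs. Thus $M_l(x)$ is also the average over $Q_{k_l}(x)$ of the single function $y\mapsto\sum_{x'\ne y}\nu(x')/z(y-x')$. It follows that, for each $U$, the sequence $M_0=0,M_1,\dots,M_m$ is a martingale with respect to $\nu$.

Let $e_Q$ denote the center of a square $Q$. The next estimate is proved in the Appendix.

\begin{lemma}\label{lem:local}
Let $0\le\nu'\le\nu$, let $Q$ have depth $k_l$, and let $p\in Q$ be at distance at least $\frac12K^{-100}2^{-k_l}$ from the boundary of $Q$. Then
\[
\sum_{x'\notin Q}\frac{\nu'(x')}{z(p-x')}=\sum_{Q'\ne Q}\frac{\nu'(Q')}{z(e_Q-e_{Q'})}+O(K^3),
\]
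where $Q'$ ranges over the squares of depth $k_l$.
\end{lemma}

In particular, $M_l(x)=\Phi_l(p)+O(K^3)$ for every retained $x$ and every such point $p\in Q_{k_l}(x)$. Put $\lambda=K^{22}$.

\begin{lemma}\label{lem:small}
For every $l$, $\Prob_\nu\{|M_l(X)|>\lambda\}\le1/7$.
\end{lemma}

\begin{IEEEproof}
For retained $X$, let $p=(X_1,X_2+\xi)$, to which Lemma~\ref{lem:local} applies. Consider the rational function
\[
F(s)=\sum_{x'\notin Q_{k_l}(X)}\frac{\nu(x')}{s(p_1-x_1')+p_2-x_2'},
\]
which has only real poles and satisfies $F(\zeta)=\Phi_l(p)$. Let $\omega$ be the Poisson measure of the upper half-plane at $\zeta$. We have $\log|\zeta-\alpha|\le\int\log|s-\alpha|\,d\omega(s)$ for every complex $\alpha$, with equality for real $\alpha$. Factoring $F$ therefore gives
\begin{equation}\label{eq:subh}
\log^+|F(\zeta)|\le\int\log^+|F(s)|\,d\omega(s).
\end{equation}
On $\Theta=[1,1+\epsilon]$ the density of $\omega$ is at most $32/\epsilon$. The complement has measure $\delta=(2/\pi)\arctan(1/50)<1/75$.

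We first bound the integral over $\Theta$. For a set $B$, let
\[
\mathcal H_B(y)=\sum_{x'\in B}\frac{\nu(x')}{y-\theta x_1'-x_2'} .
\]
By Boole's identity~\cite{Loo}, the set $\{y:|\mathcal H_B(y)|>v\}$ has length $2\nu(B)/v$ for every $v>0$. Put $g=|\mathcal H_{[0,1)^2}|+\max_Q|\mathcal H_Q|$, with the maximum over the squares of depth $k_l$. Then $\{g>v\}$ has length at most $8/v$, so $\int_0^4\sqrt g=O(1)$. Moreover, $|F(\theta)|\le g(\tilde Y)$. Lemma~\ref{lem:gibbs} applied to $\sqrt g$ gives $\E_\nu\log^+|F(\theta)|=O(c)$. Since $\theta$ is uniform on $\Theta$ and independent of $(U,X,\xi)$,
\begin{equation}\label{eq:in}
\E_\nu\int_\Theta\log^+|F|\,d\omega=O(c).
\end{equation}

Outside $\Theta$ a crude bound suffices. Split $F$ into three sums according to the sign of $p_1-x_1'$. One is constant, and each of the others maps the upper half-plane into a half-plane bounded by the real axis. For each such sum $f$, Kolmogorov's inequality gives
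\[
\int|f|^{1/2}d\omega\le\sqrt2\,|f(\zeta)|^{1/2}.
\]
Indeed, after a rotation, $\operatorname{Re}\sqrt f$ is a nonnegative harmonic function that dominates $|f|^{1/2}/\sqrt2$. Summing over dyadic distances from $p$ and using \eqref{eq:growth} and \eqref{eq:z}, we find $|f(\zeta)|=O(K^{5/4}q)\le K^{102}$. Hence $\int|F|^{1/2}d\omega=O(K^{51})$, and by Jensen's inequality,
\begin{equation}\label{eq:out}
\int_{\mathbb R\setminus\Theta}\log^+|F|\,d\omega\le2\delta\log\bigl(1+O(K^{51})/\delta\bigr)\le2w .
\end{equation}

For small $\kappa_0$, \eqref{eq:subh}--\eqref{eq:out} give $\E_\nu\log^+|\Phi_l(p)|\le3w$. By Markov's inequality, $\Prob_\nu\{|\Phi_l(p)|>K^{21}\}\le1/7$. The lemma follows because $M_l(X)=\Phi_l(p)+O(K^3)$.
\end{IEEEproof}

\subsection{The Cauchy Potential Fluctuates}

Fix $U$, a stage $l<m$, and a square $Q$ of depth $k_l$. Its subsquares of depth $k_{l+1}$ will be called \emph{cells}. For a cell $Q'$, let
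\[
\phi(Q')=\sum_{Q''\ne Q'}\frac{\nu(Q'')}{z(e_{Q'}-e_{Q''})},
\]
summed over the other cells of $Q$. For retained $x\in Q'$, the difference $\Phi_{l+1}(x)-\Phi_l(x)$ is the potential at $x$ of the restriction of $\nu$ to $Q\setminus Q'$. Lemma~\ref{lem:local} therefore gives
\begin{equation}\label{eq:inc}
M_{l+1}(x)-M_l(x)=\phi(Q')+O(K^3).
\end{equation}
Summing over the $K^{20}w$ dyadic distances in the stage, we get $|\phi(Q')|=O(K^{5/4}K^{20}w)$. Thus
\begin{equation}\label{eq:bounded}
|M_{l+1}-M_l|\le\lambda .
\end{equation}

For a lower bound we use Melnikov's identity~\cite{Mel}. For distinct complex numbers $z_1,z_2,z_3$, it states that
\[
\sum_\pi\frac1{(z_{\pi(1)}-z_{\pi(2)})\overline{(z_{\pi(1)}-z_{\pi(3)})}}=\varkappa^2,
\]
where the sum is over all permutations and the curvature $\varkappa$ is four times the area of the triangle $z_1z_2z_3$ divided by the product of its sides. Expanding $|\phi|^2$ and dropping the nonnegative diagonal terms,
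\begin{equation}\label{eq:curv}
\sum_{Q'}\nu(Q')|\phi(Q')|^2\ge\frac16\sum_{Q',Q'',Q'''}\nu(Q')\nu(Q'')\nu(Q''')\,\varkappa^2 .
\end{equation}
The right side runs over ordered triples of distinct cells, and $\varkappa$ refers to the images of their centers under $z$.

Let $j$ be a window of stage $l$ other than the last two. Let $R\subseteq Q$ be a thick square of depth $d_j$, with side $\rho=2^{-d_j}$. Cells have side at most $\rho/K^3$. By thickness, for any line, the cells of $R$ whose centers are at distance at least $\rho/(4K^2)$ from that line have total mass at least $\rho/K$.

Choose any cell $Q'$ of $R$. Choose $Q''$ at this distance from a fixed line through $e_{Q'}$, and then $Q'''$ at this distance from the line through $e_{Q'}$ and $e_{Q''}$. The three centers span area at least $\rho^2/(32K^4)$, so their images under $z$ have $\varkappa=\Omega(K^{-5}/\rho)$. These triples contribute $\Omega(K^{-12})\nu(R)$ to \eqref{eq:curv}. Their diameters lie between $\rho/(4K^2)$ and $2\rho$, so no triple is counted for more than four values of $j$. With \eqref{eq:inc}, we obtain
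\[
\sum_{x\in Q}\nu(x)|M_{l+1}(x)-M_l(x)|^2\ge
\Omega(K^{-12})\sum_j\nu\{x\in Q:Q_{d_j}(x)\text{ is thick}\}-O(K^6)\nu(Q),
\]
where $j$ ranges over the windows just described.

Sum this inequality over the squares $Q$ on which $|M_l|\le\lambda$ and over all stages, and average over $U$. By Lemmas~\ref{lem:thick} and~\ref{lem:small},
\begin{equation}\label{eq:big}
\sum_{l<m}\E_\nu\bigl[\one\{|M_l|\le\lambda\}\,|M_{l+1}-M_l|^2\bigr]
\ge\Omega(K^{88})\bigl(0.9-\tfrac17-2K^{-20}\bigr)-O(K^{86})=\Omega(K^{88}).
\end{equation}

A martingale cannot fluctuate this much while staying near the origin. The function $\psi(v)=(\lambda^2+|v|^2)^{1/2}$ is convex on the plane, and its Hessian is at least $1/(12\lambda)$ times the identity for $|v|\le2\lambda$. By \eqref{eq:bounded} and the martingale property,
\[
\E_\nu[\psi(M_{l+1})-\psi(M_l)]\ge\frac1{24\lambda}\E_\nu\bigl[\one\{|M_l|\le\lambda\}\,|M_{l+1}-M_l|^2\bigr].
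\]
Also $\psi(M_m)-\psi(0)\le|M_m|$, and $\E_\nu|M_m|\le\lambda\sqrt m$ by orthogonality of the increments. The left side of \eqref{eq:big} is therefore at most $24\lambda^2\sqrt m=24K^{84}$. For large $w$ this contradicts \eqref{eq:big}, which proves Proposition~\ref{prop:proj}.

\section{Upper Bound on the Gap (Proof of Theorem~\ref{thm:upper})}\label{sec:upper}

We convert inputs for either model into inputs for the other by scrambling their digits. The argument combines random mapping, as in~\cite{ADT}, with a collision count in the style of aligned image sets~\cite{DJ}.

Fix independent $\Xv_1,\Xv_2\in[0,1)^n$, write $\Xv=(\Xv_1,\Xv_2)$, and fix a receiver $i$ and its gains over the block. Let $(\alpha_t,\beta_t)$ be its two levels at time $t$. A \emph{pattern} is an integer sequence $\sigma$ with $0\le\sigma_t\le\max(\alpha_t,\beta_t)$. There are $2^\Lambda$ patterns, where
\[
\Lambda=\sum_t\log\bigl(1+\max(\alpha_t,\beta_t)\bigr).
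\]
Put $|\sigma|=\sum_t\sigma_t$ and
\[
C_\sigma(\xv)=\bigl([x_{1t}]_{(\alpha_t-\sigma_t)^+},\,[x_{2t}]_{(\beta_t-\sigma_t)^+}\bigr)_{t=1}^n,\qquad
p_\sigma(\xv)=\Prob\{C_\sigma(\Xv)=C_\sigma(\xv)\}.
\]
The quantity
\[
\Gamma=\E\min_\sigma\bigl\{|\sigma|-\log p_\sigma(\Xv)\bigr\}
\]
is the same for both models.

Let $\sigma^*=\sigma^*(\Xv)$ attain the minimum. Compare the law of $(\sigma^*,C_{\sigma^*}(\Xv))$ with the law obtained from an independent uniform pattern. This bounds its entropy by $\Lambda-\E\log p_{\sigma^*}(\Xv)$. Given this pair, the $t$-th output symbol takes at most $2^{\sigma^*_t+3}$ values. Hence, in either model,
\begin{equation}\label{eq:up}
H(\hat\Yv_i)\le\Gamma+\Lambda+3n .
\end{equation}

Now replace every input symbol $x$ by
\[
\varphi(x)=\sum_{k\ge1}2^{-k}\,\Xi(k,[x]_k).
\]
Here $\Xi$ is a table of independent random entries, drawn separately for each sender and each time. The entries are uniform on $[0,1)$ if the target is the Gaussian model, and uniform on $\{0,1\}$ if it is the layered erasure model. Given the tables, $[x]_k$ determines $[\varphi(x)]_k$ up to two values. The interference entropies in $r_1$ and $r_2$ therefore grow by at most $n$.

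Let $\hat\Yv_i'$ be the output of the target model under the new inputs. For two input pairs $\xv$ and $\xv'$, let $\sigma$ be the smallest pattern with $C_\sigma(\xv)=C_\sigma(\xv')$. If $\sigma_t\ge1$, then the prefixes of one sender, say sender 1, differ at length $k=\alpha_t-\sigma_t+1\ge1$.
\begin{itemize}
\item In the Gaussian model, the difference of the two noiseless received signals contains an independent uniform term of range at least $2^{\alpha_t-k}=2^{\sigma_t-1}$.
\item In the layered erasure model, the last $\sigma_t$ digits of the modulo-2 sum of the two outputs are uniform.
\end{itemize}
In both cases the outputs agree at time $t$ with probability at most $2^{2-\sigma_t}$, independently over time. So the probability that an independent copy of $\Xv$ produces the same output as $\xv$ is at most
\[
4^n\sum_\sigma2^{-|\sigma|}p_\sigma(\xv)\le4^n2^\Lambda\max_\sigma2^{-|\sigma|}p_\sigma(\xv).
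\]
By Jensen's inequality,
\begin{equation}\label{eq:down}
H(\hat\Yv_i'|\Xi)\ge\Gamma-\Lambda-2n .
\end{equation}

Finally, average over the gains. Since $\max(N_{i1},N_{i2})\le\frac12\log(1+G_{i1}^2+G_{i2}^2)$, we have $\E\Lambda\le n\log(1+\log(1+\SNR))$. By \eqref{eq:up} and \eqref{eq:down}, the conversion lowers each $r_i$, on average over the tables, by at most
\[
2\log\bigl(1+\log(1+\SNR)\bigr)+O(1).
\]
The new inputs are admissible, and they are independent for each realization of the tables. The theorem now follows from Lemma~\ref{lem:noise} and Proposition~\ref{prop:multi}, including the convexity of the capacity region.

\appendix

\begin{IEEEproof}[Proof of Lemma~\ref{lem:noise}]
By symmetry, take $i=1$. Independence of the inputs gives
\[
I(\Xv_1;\Yv_1)=I(\Xv_1,\Xv_2;\Yv_1)-I(\Xv_2;\Yv_1|\Xv_1),
\]
which equals $nr_1$ in the layered erasure model.

In the Gaussian model, the power constraint bounds the entropy of the integer parts of the inputs by $O(n)$. Conditioning on the integer parts changes each term on the right by $O(n)$. The same holds for the channel driven by the fractional parts alone, and after this conditioning the two channels are equivalent. We may thus assume that the inputs lie in $[0,1)^n$.

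For any random sequence $\Vv$ independent of the noise $\Zv$,
\[
I(\Vv;\Vv+\Zv)=H(\lfloor\Vv\rfloor)-H(\lfloor\Vv\rfloor\,|\,\Vv+\Zv)+I(\Vv;\Vv+\Zv\,|\,\lfloor\Vv\rfloor).
\]
The second term is $O(n)$ because $\lfloor\Vv+\Zv\rfloor-\lfloor\Vv\rfloor$ has integer entries with bounded second moments. The third is at most $n/2$. The two mutual informations above are therefore within $O(n)$ of $H(\hat\Yv_1)$ and $H(\lfloor G_{12}\Xv_2\rfloor)$, respectively. Finally, $\lfloor G_{12}X_2\rfloor$ and $[X_2]_{N_{12}}$ determine each other up to $O(1)$ values.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:local}]
Let $\rho=2^{-k_l}$. By \eqref{eq:growth}, a disk of radius $r\ge2^{-q}$ has $\nu'$-mass $O(K^{1/4}r)$.

Consider first the $O(1)$ squares $Q'\ne Q$ within distance $10\rho$ of $Q$. Their points lie at distances between $\frac12K^{-100}\rho$ and $O(\rho)$ from $p$, a range of $O(w)$ dyadic scales. By \eqref{eq:z}, they contribute $O(K^{5/4}w)$ to the left side of the claimed identity and $O(K^{5/4})$ to the right side.

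For $x'$ in any other square $Q'$, \eqref{eq:z} gives
\[
\Bigl|\frac1{z(p-x')}-\frac1{z(e_Q-e_{Q'})}\Bigr|=O\Bigl(\frac{K^2\rho}{|p-x'|^2}\Bigr).
\]
Summing against $\nu'$ over dyadic distances gives $O(K^{9/4})$. The total error is $O(K^3)$.
\end{IEEEproof}

\end{document}
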